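# Irreducible Harish-Chandra modules in complex rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof defined $(\mathfrak g,K)$-modules in Deligne's categories for the ten series of classical symmetric pairs. We classify the irreducible ones, for all ten series and all non-integer ranks, in terms of graded affine Hecke algebras. An irreducible module has finite $K$-type if and only if the generating function of its Casimir eigenvalues is rational. The same condition characterizes the central characters $\chi$ for which $U_\chi$ is not a simple algebra, answering a question of Etingof. For $\mathfrak{gl}_t$, every irreducible bimodule of finite $K$-type comes from finite-dimensional representations by a limit in rank and characteristic.

## 1. Introduction

Let $\mathcal C=\operatorname{Rep}K$ be one of Deligne's categories $\operatorname{Rep}GL_t$, $\operatorname{Rep}O_t$, $\operatorname{Rep}Sp_t$, or a product of two of them. Write $V,V'$ for the tautological objects and $t,s$ for their dimensions. Throughout, $t,s\in\mathbb C\setminus\mathbb Z$, so $\mathcal C$ is semisimple.

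Each of the ten series of classical symmetric pairs gives a Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ in $\mathcal C$ [E, §3]. A *$(\mathfrak g,K)$-module* is a $\mathfrak g$-module in $\operatorname{Ind}\mathcal C$ on which $\mathfrak k$ acts naturally. It has *finite $K$-type* if every simple object of $\mathcal C$ occurs in it with finite multiplicity.

The group types $\mathfrak g=\mathfrak k\oplus\mathfrak k$ give Harish-Chandra bimodules. The basic example is $U_\chi=U(\mathfrak k)/(\ker\chi)$, for a central character $\chi$. Unlike its classical counterpart, it does not have finite $K$-type. We solve two problems.

1. For which $\chi$ is the algebra $U_\chi$ not simple? This is asked in [E, Problem 3.23].
2. Classify the irreducible modules, in particular those of finite $K$-type. For bimodules of finite $K$-type this is recorded as open in [U2].

### Previous results

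- Utiralova [U1] determined which pairs of central characters occur for bimodules over $\mathfrak{gl}_t$, for transcendental $t$.
- Utiralova [U2], with Hu for $O_t$ and $Sp_t$, constructed a family of bimodules of finite $K$-type and some $\chi$ with $U_\chi$ not simple. Again $t$ is transcendental.
- Brundan–Comes–Nash–Reynolds [BCNR] and Rui–Song [RS] proved basis theorems for affine and cyclotomic Brauer categories. Translated to our setting, [BCNR, Theorem 1.5] shows for $\mathfrak{gl}_t$ that the rationality condition below is sufficient for non-simplicity.
- Gao–Rui–Song [GRS] classified the simple modules of the cyclotomic categories. In our language this concerns bimodules for which condition (c) below is assumed. The easy implication (a)⇒(b) below is familiar from [BSW].

### New results

Twisting the symmetry of $\mathcal C$ by parity exchanges $O_t$ with $Sp_{-t}$ and $GL_t$ with $GL_{-t}$ [E, §2.6]. Since $\mathfrak g$ is even, this does not change the category of $(\mathfrak g,K)$-modules. It reduces the symplectic group type, AII, CII and CI to rows 2, 3, 5 and 6 of the following table. So these six rows cover all ten series.

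| | $(\mathfrak g,K)$ | $\mathfrak p$ | $k$ | $\mathcal H_r$ |
|---|---|---|---|---|
| 1 | $(\mathfrak{gl}_t\oplus\mathfrak{gl}_t,\,GL_t)$ | $V\otimes V^*$ | all | $\prod\mathbb A_{r'}\otimes\mathbb A_{r''}$ |
| 2 | $(\mathfrak o_t\oplus\mathfrak o_t,\,O_t)$ | $\Lambda^2V$ | even | $\mathbb A_r$ |
| 3 (AI) | $(\mathfrak{gl}_t,\,O_t)$ | $S^2V$ | all | $\mathbb A_r$ |
| 4 (AIII) | $(\mathfrak{gl}_{t+s},\,GL_t\times GL_s)$ | $V\otimes V'^*\oplus V'\otimes V^*$ | even | $\prod\mathbb B_{r'}(s-t)\otimes\mathbb B_{r''}(s-t)$ |
| 5 (BDI) | $(\mathfrak o_{t+s},\,O_t\times O_s)$ | $V\otimes V'$ | even | $\mathbb B_r(s-t)$ |
| 6 (DIII) | $(\mathfrak o_{2t},\,GL_t)$ | $\Lambda^2V\oplus\Lambda^2V^*$ | even | $\mathbb B_r(0)$ |

The products run over $r'+r''=r$. The algebra $\mathbb A_r$ is generated by $S_r=\langle\sigma_i\rangle$ and commuting elements $y_1,\dots,y_r$, with
$$y_{i+1}\sigma_i=\sigma_iy_i+1,\qquad y_j\sigma_i=\sigma_iy_j\quad(j\ne i,i+1).$$
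For $\mathbb B_r(\kappa)$, replace $S_r$ by the group $B_r$ of signed permutations and add
$$Jy_r+y_rJ=\kappa,\qquad Jy_j=y_jJ\quad(j<r),$$
where $J$ is the last sign change. These are graded affine Hecke algebras [L]. They are finite over their centres, so their simple modules are finite-dimensional.

Let $W_o$ be the defining module of $\mathfrak g$ (of its first summand in rows 1 and 2). Let $\Omega$ be the Casimir tensor and $c$ the Casimir eigenvalue on $W_o$, normalized as in §2.2. For any module $M$, the operator $x=\Omega+c/2$ acts on $W_o\otimes M$. Its partial traces
$$z_k=\operatorname{tr}_{W_o}x^k$$
are central in $U(\mathfrak g)$. Let $Z_0$ be the algebra generated by the $z_k$ with $k\ge1$ as specified in the table. Lemma 5 shows that it is a polynomial algebra on these generators.

**Theorem 1.** The irreducible $(\mathfrak g,K)$-modules are in bijection with the pairs $(\psi,N)$, where $\psi:Z_0\to\mathbb C$ is a character and $N$ is a simple $\mathcal H_r$-module for some $r\geq0$. The module $L(\psi,N)$ is the unique irreducible quotient of a standard module $\Delta(\psi,N)$, described explicitly in (5).

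**Theorem 2.** For $L=L(\psi,N)$, the following are equivalent.

- (a) $L$ has finite $K$-type.
- (b) The series $\sum_{k\ge0}(z_k|_L)\,u^{-k}$ is a rational function of $u$.
- (c) The operator $x$ on $W_o\otimes L$ satisfies a nonzero polynomial.
- (d) $\Delta(\psi,N)$ is reducible.

For orthogonal Lie algebras the odd $z_k$ are polynomials in the even ones. Hence, outside row 4, condition (b) depends only on $\psi$. In row 4, Proposition 7 computes the odd $z_k$ from $(\psi,N)$.

**Corollary 3.** Let $\mathfrak k$ be $\mathfrak{gl}_t$, $\mathfrak o_t$ or $\mathfrak{sp}_t$. Then $U_\chi$ is simple if and only if $\sum_k\chi(\operatorname{tr}_V\Omega^k)\,u^{-k}$ is not rational. If this series is rational, $U_\chi$ has infinite length and uncountably many ideals.

The next statement uses the limit presentations defined in §2.1.

**Theorem 4.** An irreducible Harish-Chandra bimodule $L$ over $\mathfrak{gl}_t$ has finite $K$-type if and only if there are a limit presentation $(t_i,p_i)$ and Weyl modules $Y_i$ for $GL_{t_i}(\overline{\mathbb F}_{p_i})$ such that:

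- the highest weights of the $Y_i$ have a bounded number of distinct entries;
- the annihilator in $U(\mathfrak{gl}_t)$ of the ultraproduct of the $Y_i$ kills $L$ on the left.

To my knowledge, these four statements are new apart from the overlaps listed above. We do not compute the $K$-multiplicities of $L$, or the full ideal lattice of $U_\chi$, in the rational case.

### Method

In §6 we adapt the method of Flake, Harman and Laugwitz [FHL] for the centre of $\operatorname{Rep}S_t$. They encode a half-braiding by one operator, its value on the tensor generator. This datum has bounded degree, so it can be studied through a limit in rank and characteristic [D, H].

A $\mathfrak g$-action is an infinitesimal analogue of a half-braiding, encoded by the operator $x$. Our modules generally have infinite length in $\mathcal C$. For Theorems 1 and 2 we use a diagram basis to show that an irreducible module is determined in its lowest degree $r$, and that finiteness of $K$-type is decided in degree $r+2$. Varying the characteristic makes all complex parameters integral, which gives Theorem 4.

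Hecke algebra actions on invariants in tensor space appear, in finite rank, in [AS, EFM, CT, C]. The triangular-basis formalism follows [BS, GRS].

## 2. Preliminaries

### 2.1 Limits in rank and characteristic

Fix a nonprincipal ultrafilter $\mathcal F$ on $\mathbb N$. Let $R\subset\mathbb C$ be a finitely generated ring containing $t$ and $s$.

For $0\ne h\in R$, the Nullstellensatz gives a homomorphism from $R[1/h]$ to a number field. Infinitely many primes split completely in that field, so $R[1/h]$ maps to $\mathbb F_p$ for infinitely many $p$. Enumerating the nonzero elements of $R$, we obtain primes $p_i\to\infty$ and maps $R\to\mathbb F_{p_i}$ whose ultraproduct is injective. By Steinitz's theorem it extends to an isomorphism $\mathbb C\cong\prod_{\mathcal F}\overline{\mathbb F}_{p_i}$.

Choose integers $t_i,s_i\to\infty$ representing the images of $t,s$. Let $K_i$ be the corresponding classical group over $\overline{\mathbb F}_{p_i}$. The universal property of $\mathcal C$ gives a tensor functor
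$$\mathcal C\longrightarrow\textstyle\prod_{\mathcal F}\operatorname{Rep}K_i,$$
which we call a *limit presentation*. It is faithful, since Brauer diagrams on a fixed set of points are independent in large rank. It sends each PBW piece $U_{\le d}(\mathfrak g)$ to the ultraproduct of the classical pieces.

By Łoś's theorem, identities of bounded degree can therefore be checked with ordinary matrices. We use bases and dual bases in this sense.

### 2.2 A uniform model

In each row we use an orthogonal object $W=\bigoplus_{a\in I}W_a$ with an involution $J$. The first summand listed is $W_o$.

| row | summands $W_a$ | $J$ | $2\delta$ | $\kappa$ |
|---|---|---|---|---|
| 1 | $V,V^*,V,V^*$ | swaps the two copies of $V\oplus V^*$ | $0$ | $0$ |
| 2 | $V,V$ | swaps the summands | $0$ | $0$ |
| 3 | $V,V^*$ | swaps them via $V\cong V^*$ | $1$ | $0$ |
| 4 | $V\oplus V',\ (V\oplus V')^*$ | $1$ on $V,V^*$; $-1$ on $V',V'^*$ | $0$ | $s-t$ |
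| 5 | $V\oplus V'$ | $\operatorname{diag}(1,-1)$ | $1$ | $s-t$ |
| 6 | $V\oplus V^*$ | $\operatorname{diag}(1,-1)$ | $-1$ | $0$ |

Let $\pi_a$ be the projection onto $W_a$. Then $\mathfrak g$ is the centralizer of the $\pi_a$ in $\mathfrak o(W)$. The subobjects $\mathfrak k$ and $\mathfrak p$ commute and anticommute with $J$, respectively.

The algebra $D=\operatorname{End}_{\mathcal C}W$ equals $D_0\oplus D_0J$, where $D_0$ has basis $\{\pi_a\}$. Define $a^*$ and $\bar a$ by $\pi_a^T=\pi_{a^*}$ and $J\pi_aJ=\pi_{\bar a}$. These two involutions together act transitively on $I$. We have $J^T=-J$ in row 6 and $J^T=J$ otherwise.

Write $\cup$ and $\cap$ for the coevaluation and evaluation of $W$. Let $\Omega=\sum\xi_\alpha\otimes\xi^\alpha$ be the Casimir tensor of $\mathfrak g$ for the form $\frac12\operatorname{tr}_W(\xi\eta)$. The Casimir tensor of $\mathfrak o(W)$ acts on $W\otimes W$ as $\sigma-\cup\cap$, where $\sigma$ is the flip. Projecting to $\mathfrak g$ gives
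$$\Omega|_{W\otimes W}=\sum_a(\pi_a\otimes1)(\sigma-\cup\cap)(\pi_a\otimes1).\tag{1}$$
Hence, for $d\in D$,
$$\sum\xi_\alpha d\,\xi^\alpha=\sum_a\big(\operatorname{tr}(\pi_ad)\,\pi_a-\pi_ad^T\pi_{a^*}\big).$$
Taking $d=1$ shows that $\sum\xi_\alpha\xi^\alpha$ is the scalar $c$ on all of $W$. Taking $d=J$ gives
$$\sum\xi_\alpha J\xi^\alpha=-\kappa-2\delta J.\tag{2}$$

### 2.3 The operators

For a $(\mathfrak g,K)$-module $M$, put
$$M(n)=\operatorname{Hom}(\mathbf 1,W^{\otimes n}\otimes M),$$
with Hom taken in $\operatorname{Ind}\mathcal C$. Every simple object of $\mathcal C$ occurs in some $W^{\otimes n}$. So $M$ has finite $K$-type exactly when all $M(n)$ are finite-dimensional.

Number the factors $W$ starting from the one next to $M$. Write $d^{(i)}$ for $d\in D$ acting on factor $i$, and $\sigma_i$ for the flip of factors $i,i+1$. Call a map $M(m)\to M(n)$ *undotted* if it comes from a morphism $W^{\otimes m}\to W^{\otimes n}$ in $\mathcal C$.

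The operator $x=\Omega+c/2$ is a module endomorphism of $W\otimes Y$, natural in the module $Y$. Taking $Y=W^{\otimes(i-1)}\otimes M$ defines $x_i$. Put
$$\cup_a=\pi_a^{(1)}\cup:M\to W\otimes W\otimes M,\qquad \tau_a(f)=\operatorname{tr}_{W_a}f(x)\quad(f\in\mathbb C[u]).$$
Then $\cup_a$ is a module map, and $\tau_a(f)$ is central in $U(\mathfrak g)$. Let $P_i$ be the $\mathfrak p\otimes\mathfrak p$ component of $\Omega$, acting on factor $i$ and on $M$. The following relations hold.

**(R1)** The $x_i$ commute with each other and with all $\pi_a^{(j)}$. The operator $x_i$ commutes with $J^{(j)}$ for $j>i$, and with $\sigma_j$ for $j\ne i-1,i$. Also $x_{i+1}=\sigma_ix_i\sigma_i+\Omega_{i,i+1}$.

**(R2)** We have $(x_1+x_2)\cup_a=0$ and $x_{i+2}\cup_a=\cup_ax_i$. The composite $\cap\,\pi_b^{(1)}f(x_1)\cup_a$ equals $\tau_a(f)$ if $a=b$, and is zero otherwise.

**(R3)** On $M(n)$, the difference $x_i-P_i$ is undotted.

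**(R4)** On $M(n)$, we have $J^{(n)}(x_n-\delta)+(x_n-\delta)J^{(n)}=\kappa$.

Relations (R1) and (R2) follow from the definitions, naturality, and $\Omega\,\cup=-c\,\cup$. For (R3), note that on invariants $\mathfrak k$ acts on $M$ by minus its action on $W^{\otimes n}$.

For (R4), the tensor $\sum(\xi_\alpha+J\xi_\alpha J)\otimes\xi^\alpha$ lies in $\mathfrak k\otimes\mathfrak k$. So on the invariants of $W\otimes Y$, equation (2) gives
$$x+JxJ=c-\sum(\xi_\alpha+J\xi_\alpha J)\xi^\alpha=\kappa J+2\delta .$$
This is equivalent to (R4).

## 3. A diagram basis

The exact functor $M\mapsto M(m)$ is represented by $\mathcal P_m=U(\mathfrak g)\otimes_{U(\mathfrak k)}W^{\otimes m}$. These modules are compact projective generators.

Let $\mathcal A$ be the category with objects $0,1,2,\dots$, in which $\mathcal A(m,n)=\mathcal P_m(n)$ is the space of natural maps $M(m)\to M(n)$. Then $(\mathfrak g,K)$-modules are equivalent to linear functors from $\mathcal A$ to vector spaces. The PBW filtration gives
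$$\operatorname{gr}\mathcal A(m,n)=\operatorname{Hom}(W^{\otimes m},W^{\otimes n}\otimes S\mathfrak p),$$
where composition uses the multiplication of $S\mathfrak p$.

Let $P:W\to W\otimes\mathfrak p$ be the symbol of $x$, that is, the generic matrix in $\mathfrak p$. It commutes with $D_0$, and satisfies $JP=-PJ$ and $P^T=-P$. The symbol of $z_k$ is $\omega_k=\operatorname{tr}(\pi_oP^k)$.

A *diagram* $m\to n$ is a perfect matching of $m$ lower and $n$ upper points, with a label $\pi_aP^k$ or $\pi_aJP^k$ on each arc. We fix an orientation of each arc for reading its label, and say that the arc has $k$ *dots*. An arc is a *cup* if it joins two upper points, a *cap* if it joins two lower points, and a *through arc* otherwise.

**Lemma 5.** The $\omega_k$, with $k\geq1$ as in the first table, are algebraically independent. Over the ring they generate, $\operatorname{gr}\mathcal A(m,n)$ is free with basis the diagrams $m\to n$.

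*Proof.* By self-duality of $W$ we may take $m=0$. Each listed summand of $\mathfrak p$ is a tensor, symmetric or exterior product of two tautological objects or their duals. Draw it as a vertex with two legs.

Invariants in a tensor product of tautological objects and their duals have a basis of Brauer diagrams. Symmetrizing, we get a basis of $\operatorname{Hom}(\mathbf 1,W^{\otimes n}\otimes S\mathfrak p)$. It is indexed by isomorphism classes of graphs built from these vertices, with $n$ numbered ends, each end assigned to a simple summand of $W$. Graphs with an automorphism of sign $-1$ are omitted. Signs arise only from flipping $\Lambda^2$-vertices.

Such a graph is a union of paths and cycles, and its automorphisms fix the paths. By inspection of the table, each type of leg occurs on exactly one kind of vertex, in one way up to the symmetry of that vertex. So a path is determined by its first leg and its length. The paths of length $k$ between two given ends therefore span $DP^k\cong D$.

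There is at most one cycle of each length $k\ge1$. It exists for all $k$ in rows 1–3, and for even $k$ in rows 4–6. It has an automorphism of sign $-1$ exactly in row 2 with $k$ odd. The remaining cycles are nonzero multiples of the listed $\omega_k$. ∎

Fix a character $\psi$ of $Z_0$ and put $\mathcal A_\psi=\mathcal A/(\ker\psi)$. By Lemma 5:

> Any filtered lifts of the diagrams $m\to n$ form a basis of $\mathcal A_\psi(m,n)$. The lifts with at most $d$ dots span its $d$-th filtered piece. **(3)**

A diagram with $j$ through arcs factors uniquely as $\alpha\beta\gamma$. Here $\gamma:m\to j$ carries the caps, $\beta:j\to j$ has only through arcs, and $\alpha:j\to n$ carries the cups. The through arcs of $\alpha$ and $\gamma$ preserve order and carry the identity. We call such an $\alpha$ a *cup diagram*.

Fix lifts of all the $\alpha$ and $\gamma$, with identities lifted to identities. Lift each $\beta$ to an undotted map composed with a monomial in $x_1,\dots,x_j$. By (3), the products $\alpha\beta\gamma$ of the lifts form a basis.

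**Lemma 6.** The morphisms of $\mathcal A_\psi$ that factor through objects $\le j$ span the same space as the basis elements with at most $j$ through arcs.

*Proof.* One inclusion is clear. For the other, use induction on $j$ and work modulo morphisms that factor through smaller objects. A map $j\to n$ is then a combination of terms $\alpha\beta$, and a map $m\to j$ is a combination of terms $\beta'\gamma$. Each $\beta\beta':j\to j$ is a combination of terms $\beta''$. So a composite $m\to j\to n$ is a combination of terms $\alpha\beta''\gamma$. ∎

## 4. Proof of Theorem 1

Fix $r$. Let $\bar{\mathcal A}$ be the quotient of $\mathcal A_\psi$ by the morphisms that factor through objects $<r$, and put $A_r=\bar{\mathcal A}(r,r)$.

**Step 1: $A_r$ is Morita equivalent to $\mathcal H_r$.**

The $\sigma_i$ and $J^{(i)}$ give an action of $B_r$. This group permutes the idempotents $\pi_{\mathbf a}=\prod_i\pi_{a_i}^{(i)}$, for $\mathbf a\in I^r$. By Lemma 6, $\pi_{\mathbf b}A_r\pi_{\mathbf a}$ has basis
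$$g\,x_1^{k_1}\cdots x_r^{k_r}\pi_{\mathbf a}\qquad(g\in B_r,\ g\mathbf a=\mathbf b,\ k_i\geq0).\tag{4}$$
So $A_r$ is a product, over the $B_r$-orbits in $I^r$, of matrix algebras over the corners $\pi_{\mathbf a}A_r\pi_{\mathbf a}$.

In rows 2, 3, 5 and 6 there is one orbit, that of $(o,\dots,o)$. Its stabilizer is $S_r$ in rows 2 and 3, and $B_r$ in rows 5 and 6.

In rows 1 and 4 the orbits are represented by $r'$ copies of $o$ followed by $r''$ copies of $o^*$. The stabilizers are $S_{r'}\times S_{r''}$ and $B_{r'}\times B_{r''}$, respectively.

The terms of (1) containing $\cup\cap$ vanish in $A_r$. So (R1) gives
$$(x_{i+1}\sigma_i-\sigma_ix_i)\,\pi_{\mathbf a}=\begin{cases}\pi_{\mathbf a}&\text{if }a_i=a_{i+1},\\0&\text{otherwise.}\end{cases}$$
Together with (R1) and (R4), this shows that the stabilizer and the elements $y_i=x_i-\delta$ satisfy the relations of the corresponding factor of $\mathcal H_r$.

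In row 4 we also need the relations for $J^{(r')}$. They follow from those for $J^{(r)}$ by moving factor $r'$ past the $r''$ factors of type $o^*$. By the displayed formula, this move permutes the $x_i$ with no correction terms.

We obtain a homomorphism from each factor of $\mathcal H_r$ to the corresponding corner. By (4) it sends the spanning set $\{g\,y_1^{k_1}\cdots y_r^{k_r}\}$ to a basis, so it is an isomorphism.

**Step 2: standard modules.**

Let $N$ be a simple $\mathcal H_r$-module and $\tilde N$ the corresponding simple $A_r$-module. It is finite-dimensional. Define $\Delta=\Delta(\psi,N)$ by
$$\Delta(n)=\bar{\mathcal A}(r,n)\otimes_{A_r}\tilde N=\bigoplus_{\text{cup diagrams }\alpha:\,r\to n}\alpha\otimes\tilde N.\tag{5}$$
The second equality follows from Lemma 6.

We have $\Delta(n)=0$ for $n<r$, and $\Delta(r)=\tilde N$ generates $\Delta$. Since $\tilde N$ is simple, every proper submodule vanishes in degree $r$. Hence $\Delta$ has a unique irreducible quotient $L(\psi,N)$. This quotient determines $\psi$, its lowest degree $r$, and $\tilde N$.

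**Step 3: every irreducible module occurs.**

Let $M$ be irreducible, and let $r$ be minimal with $M(r)\ne0$. Then $M$ is a quotient of $\mathcal P_r$, so $M(r)$ has countable dimension. The division algebra $\operatorname{End}M$ embeds linearly in $M(r)$, and therefore equals $\mathbb C$. So central elements act by scalars, and $Z_0$ acts by some character $\psi$.

The space $M(r)$ is a simple $\mathcal A_\psi(r,r)$-module. By minimality of $r$, the action factors through $A_r$. Thus $M$ is a quotient of the corresponding standard module. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Write $L=L(\psi,N)$ and $\Delta=\Delta(\psi,N)$, with lowest degree $r$. Each $\tau_a(f)$ acts by a scalar on $L$. It acts by the same scalar on $\Delta$, since $\Delta(r)=L(r)$ generates $\Delta$. We thus regard $\tau_a$ as a linear functional on $\mathbb C[u]$. For $a\in I$, consider two conditions.

- (b$_a$) The functional $\tau_a$ vanishes on a nonzero ideal of $\mathbb C[u]$.
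- (c$_a$) We have $f(x)=0$ on $W_a\otimes L$ for some $f\ne0$.

Condition (b$_a$) says that the sequence $\tau_a(u^k)$ satisfies a linear recurrence. So (b) is (b$_o$), and (c) is (c$_o$).

We prove (a)⇒(b$_a$)⇒(c$_a$)⇒(a) for every $a$. We then prove (a)⇒(d), and that (d) implies (b$_a$) for some $a$.

### (a)⇒(b$_a$)

The linear map $f\mapsto f(x_1)\cup_a$ takes values in the finite-dimensional space $\operatorname{Hom}(L(r),L(r+2))$. Its kernel is therefore a nonzero ideal. By (R2), $\tau_a$ vanishes on it.

### (b$_a$)⇒(c$_a$)

A *contraction* $L(r+2)\to L(r)$ applies some $d^{(i)}$, with $d\in D$, and then pairs factor $i$ with a factor $j>i$. Let $Q\subset L(r+2)$ be the common kernel of all contractions. It has finite codimension, because $L(r)$ is finite-dimensional.

Every diagram $r+2\to r$ has a cap. So $Q$ is also the common kernel of all undotted maps to $L(r)$. In particular, $Q$ is stable under undotted endomorphisms.

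The ideal in (b$_a$) is infinite-dimensional, while $\operatorname{Hom}(L(r),L(r+2)/Q)$ is finite-dimensional. So the ideal contains some $f\ne0$ with $f(x_1)\cup_aL(r)\subset Q$.

**Claim.** For all $k\ge0$, we have $x_1^kf(x_1)\cup_aL(r)\subset Q$.

Suppose $w=x_1^kf(x_1)\cup_av$ lies in $Q$. By (R2), $x_1w=-x_2w$. By (R3) and the stability of $Q$,
$$x_1w\equiv P_1w\equiv-P_2w\pmod Q.\tag{6}$$
We check that every contraction $\gamma$ kills $x_1w$. There are three cases.

1. The contracted pair is not $\{1,2\}$. Then $\gamma$ leaves some factor $l\in\{1,2\}$ untouched, so it commutes with $P_l$ after renumbering. Since $\gamma w=0$, equation (6) gives $\gamma x_1w=0$.
2. $\gamma=\cap\,d^{(1)}$ with $d\in D_0J$. We have $\cap P_2=-\cap P_1$, and $d$ anticommutes with $\mathfrak p$. Hence $\gamma P_2=\gamma P_1$. Now (6) gives $\gamma x_1w=-\gamma x_1w$, so $\gamma x_1w=0$.
3. $\gamma=\cap\,\pi_b^{(1)}$. By (R2), $\gamma x_1w$ is either zero or $\tau_a(u^{k+1}f)\,v$. The latter vanishes by the choice of $f$.

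The claim follows by induction on $k$.

Thus $S=\mathbb C[x_1]f(x_1)\cup_aL(r)$ lies in $Q$. By (R2), $S$ is stable under all the $x_i$.

We now apply (3) to $\mathcal A_\psi(r+2,r)$. A diagram with a cup has a lift that factors through $r-2$, and this lift acts by zero on $L$. A diagram without cups has a lift that first applies a monomial in the $x_i$ and then an undotted map. This lift kills $S$.

So the submodule of $L$ generated by $S$ vanishes in degree $r$. As $L$ is irreducible, $S=0$. The module map $f(x_1)\cup_a:L\to W\otimes W\otimes L$ therefore vanishes on $L(r)$, and hence is zero. By duality, $f(x)\pi_a=0$ on $W\otimes L$.

### (c$_a$)⇒(a)

Let $\ell=\deg f$. Filter $L$ using a surjection $\mathcal P_r\to L$. Then $\operatorname{gr}L$ is a quotient of the $S\mathfrak p$-module $S\mathfrak p\otimes W^{\otimes r}$. It is killed by the $\omega_k$ for $k\geq1$, and by the matrix entries of $\pi_aP^\ell$.

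Transposition and conjugation by $J$ send $\pi_aP^\ell$ to $\pm\pi_{a^*}P^\ell$ and $\pm\pi_{\bar a}P^\ell$. By transitivity on $I$, all entries of $P^\ell$ kill $\operatorname{gr}L$.

By Lemma 5, $(\operatorname{gr}L)(n)$ is therefore spanned by the images of the diagrams $r\to n$ with fewer than $\ell$ dots on each arc. There are finitely many of these.

### (a)⇒(d)

By (5), $\Delta(r+2)$ is infinite-dimensional. So $\Delta\ne L$.

### (d) implies (b$_a$) for some $a$

Let $M\subset\Delta$ be a nonzero proper submodule, and let $n$ be minimal with $M(n)\ne0$. Then $n=r+2q$ with $q\ge1$.

We use characteristic varieties of finitely generated $\mathbb C[x_1,\dots,x_n]$-modules. The variety $\operatorname{Ch}$ is the support of the associated graded module for any good filtration. It can only shrink on passing to a submodule.

Filter $\Delta(n)$ by the number of dots on $\alpha$ in (5). By (3), this is the filtration induced from $\mathcal A_\psi(r,n)$, with $\tilde N$ in degree zero. On $\operatorname{gr}\Delta(n)$, the operator $x_i$ adds a dot at the upper point $i$. This has the following effects.

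- If $i$ lies on a through arc, the result is zero. Indeed, the dot slides down and acts on $\tilde N$ without raising the filtration.
- If $i$ and $j$ are joined by a cup with label in $D_0P^k$, then $x_i=-x_j$.
- If that label lies in $D_0JP^k$, then $x_i=x_j$.

For a set $\mu$ of $q$ disjoint pairs in $\{1,\dots,n\}$, and signs $\varepsilon_{ij}$ attached to these pairs, define the $q$-dimensional subspace
$$E_{\mu,\varepsilon}=\{x_i=\varepsilon_{ij}x_j\text{ for }\{i,j\}\in\mu;\ \ x_l=0\text{ for unpaired }l\}\subset\mathbb C^n.$$
We have shown that $\operatorname{gr}\Delta(n)$ is a direct sum, over $(\mu,\varepsilon)$, of free $\mathbb C[E_{\mu,\varepsilon}]$-modules of finite rank. These subspaces are distinct, and $B_n$ permutes them transitively.

The support of any nonzero submodule of this direct sum contains some $E_{\mu,\varepsilon}$. The group $B_n$ preserves $M(n)$ and the filtration, and it acts on the symbols of the $x_i$ by signed permutations. Therefore $\operatorname{Ch}M(n)$ contains every $E_{\mu,\varepsilon}$.

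Now put
$$T=\sum_a\mathbb C[x_1]\cup_a\Delta(n-2).$$
By (R2), it is stable under all the $x_i$. Its associated graded module contains every summand with $\{1,2\}\in\mu$ and $\varepsilon_{12}=-1$. So $\operatorname{Ch}(\Delta(n)/T)$ does not contain the corresponding subspaces. It follows that $M(n)$ cannot embed in $\Delta(n)/T$, and hence $M(n)\cap T\neq0$.

Choose a nonzero element
$$w=\sum_{a,k}x_1^k\cup_aw_{a,k}\in M(n),\qquad w_{a,k}\in\Delta(n-2).$$
Apply $\cap\,\pi_a^{(1)}x_1^l$. The result lies in $M(n-2)=0$, so
$$\sum_k\tau_a(u^{k+l})\,w_{a,k}=0\qquad\text{for all }a\text{ and all }l\ge0.$$
Choose $a$ and a linear functional $\varphi$ such that $f=\sum_k\varphi(w_{a,k})u^k$ is nonzero. Then $\tau_a$ vanishes on the ideal $(f)$. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

In a group type, $\mathcal P_0$ is the bimodule $U(\mathfrak k)$. By Lemma 5 with $m=n=0$, its centre is $Z_0$. Hence $U_\chi=\Delta(\chi,\mathbb C)$ with $r=0$, and its submodules are its two-sided ideals. The shift by $c/2$ does not affect (b$_o$), so Theorem 2 gives the first assertion.

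Suppose the series is rational. By Theorem 2, every irreducible subquotient of $U_\chi$ has finite $K$-type. Since $U_\chi$ does not, it has infinite length.

For $\lambda\in\mathbb C$, let $N_\lambda$ be the one-dimensional $\mathcal H_1$-module, in the corner of $\pi_o$, on which $y_1=\lambda$. By Theorem 2, $x$ has a minimal polynomial on $W_o\otimes L(\chi,N_\lambda)$. This polynomial has $\lambda$ as a root, and it is determined by the left annihilator of $L(\chi,N_\lambda)$ in $U_\chi$. So each annihilator arises from only finitely many $\lambda$, and there are uncountably many of them. ∎

## 6. Two applications of the limit in rank and characteristic

We use the Perelomov–Popov formula (see [M, §7.1]). Let $Y$ be the simple $GL_n(\mathbb Q)$-module of highest weight $\lambda$, and put $l_j=\lambda_j-j+1$. The tensor $\Omega=\sum e_{ij}\otimes E_{ji}$ acts by $l_j$ on the summand of $V\otimes Y$ of highest weight $\lambda+e_j$. On $Y$,
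$$1+\operatorname{tr}_V(u-\Omega)^{-1}=\prod_{j=1}^n\frac{u-l_j+1}{u-l_j}.\tag{7}$$

### 6.1 Proof of Theorem 4

Suppose a dominant weight has $\ell$ distinct entries. Then $\Omega$ is killed by $\prod(u-l_j)$, where $j$ runs over the first indices of the $\ell$ constant blocks. This identity and (7) have integer coefficients, so they hold for Weyl modules in every characteristic.

If modules $Y_i$ as in the theorem exist, it follows that $\Omega$ satisfies a monic polynomial on $V\otimes L$. By Theorem 2, $L$ has finite $K$-type.

Conversely, let $L$ have finite $K$-type and left central character $\chi$. By Theorem 2, $f(\Omega)=0$ on $V\otimes L$ for some $f=\prod_{j=1}^\ell(u-a_j)$. Taking the traces of $\Omega^kf(\Omega)$ shows that
$$1+\sum_{k\ge0}\chi(\operatorname{tr}\Omega^k)\,u^{-k-1}=\prod_{j=1}^\ell\frac{u-b_j}{u-a_j}\tag{8}$$
for some $b_j\in\mathbb C$. Comparing coefficients of $u^{-1}$ gives $\sum_j(a_j-b_j)=t$.

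**Construction of the $Y_i$.** Apply §2.1 to $R=\mathbb Z[a_1,b_1,\dots,a_\ell,b_\ell]$. For each $i$, choose block sizes $n_1,\dots,n_\ell\ge i$ with $n_j=a_j-b_j$ in $\mathbb F_{p_i}$. Put $t_i=\sum_j n_j$.

Choose a dominant weight that is constant on these blocks and drops by at least $i$ between consecutive blocks. We can also arrange that, at the first index of block $j$, the number $l$ equals $a_j$ in $\mathbb F_{p_i}$. Let $Y_i$ be the Weyl module of this weight.

On each block, the product in (7) telescopes to $(u-b_j)/(u-a_j)$. So the ultraproduct of the $Y_i$ has central character $\chi$, by (8). It is therefore killed by the ideal $\mathfrak a\subset U=U(\mathfrak{gl}_t)$ generated by $\ker\chi$ and the entries of $f(\Omega)$. Since $\mathfrak a$ kills $L$, it suffices to show that the annihilator is exactly $\mathfrak a$.

**The annihilator equals $\mathfrak a$.** Every simple constituent of $U$ occurs in some $V^{\otimes m}\otimes V^{*\otimes m}$. By Lemma 5, the space $\operatorname{Hom}(V^{\otimes m},V^{\otimes m}\otimes U/\mathfrak a)$ is spanned by the elements
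$$\sigma\,\Omega_1^{k_1}\cdots\Omega_m^{k_m}\qquad(\sigma\in S_m,\ 0\le k_j<\ell),\tag{9}$$
where $\Omega_j$ involves factor $j$ and $U$. By Łoś's theorem, it is enough to show that these act independently on $V^{\otimes m}\otimes Y_i$ for large $i$. This is a modular counterpart of [BCNR, Theorem 1.5].

Let $\mathfrak u$ and $\mathfrak u^-$ be the strictly upper and strictly lower block-triangular matrices, and let $y\in Y_i$ be a highest weight vector. Grade $U(\mathfrak u^-)$ by distance from the block diagonal.

Over $\mathbb Q$, the kernel of the map from the parabolic Verma module to the simple module is generated by singular vectors of degree greater than $i$. So in degrees at most $i$, the Weyl lattice is free on the divided-power monomials of $\mathfrak u^-$. Consequently, for fixed $d$, the map $U_{\le d}(\mathfrak u^-)\to Y_i$ given by acting on $y$ is injective once $i\ge d\ell$ and $p_i>d$. By PBW, an element of $U_{\le d}(\mathfrak{gl}_{t_i})$ that kills $y$ then has a degree-$d$ symbol vanishing on $\mathfrak u$. Here we use the trace form to regard symbols as functions on matrices.

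Suppose a nontrivial combination of the elements (9) acts by zero, with $i$ large. Its top-degree part gives a nontrivial linear relation among the operators
$$\sigma\,(P^{k_1}\otimes\cdots\otimes P^{k_m}),$$
valid for every $P\in\mathfrak u$.

For $i\ge m$, some $P\in\mathfrak u$ has $m$ independent Jordan chains of length $\ell$. Let $v_1,\dots,v_m$ generate them. The vectors $\sigma(P^{k_1}v_1\otimes\cdots\otimes P^{k_m}v_m)$, with $\sigma\in S_m$ and $k_j<\ell$, are linearly independent. This is a contradiction. ∎

This construction needs the characteristic to vary. In characteristic zero a limit of integers is an integer or is transcendental, whereas the $a_j-b_j$ can be any complex numbers with sum $t$.

### 6.2 The central character in type AIII

Put $O(u)=1+\sum_{k\ge0}z_ku^{-k-1}$ and $h(u)=1-u^{-2}$.

**Proposition 7.** In row 4, let $N$ be a simple module over $\mathbb B_{r'}(s-t)\otimes\mathbb B_{r''}(s-t)$. Then $O(u)O(-u)$ acts on $L(\psi,N)$ by the scalar series by which
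$$\prod_{i\le r'}h(u-y_i)h(u+y_i)\Big/\prod_{i>r'}h(u-y_i)h(u+y_i)$$
acts on $N$. Comparing coefficients of $u^{-2},u^{-4},\dots$ determines $z_1,z_3,\dots$ recursively from $(\psi,N)$.

*Proof.* First work in finite rank over $\mathbb Q$. Put $\nu=\lambda+\rho$, where $\rho$ is the half-sum of the positive roots. Formula (7) becomes
$$O(u)=\prod_j\frac{u-\nu_j+\frac12}{u-\nu_j-\frac12}.$$
On the summand of $W_o\otimes Y$ or $W_{o^*}\otimes Y$ with parameter $\nu\pm e_j$, the operator $x$ equals $\pm\nu_j+\frac12$. Therefore
$$O_{W_o\otimes Y}(u)=O_Y(u)\,h(u-x)^{-1},\qquad O_{W_{o^*}\otimes Y}(u)=O_Y(u)\,h(u+x).\tag{10}$$
Finite-dimensional modules separate elements of $U(\mathfrak g)$, so these are identities in $\operatorname{End}W\otimes U(\mathfrak g)$.

By the Cartan–Helgason theorem, a finite-dimensional simple module with a $K$-fixed vector is self-dual for this symmetric pair. Its multiset $\{\nu_j\}$ is thus stable under negation, and $O(u)O(-u)=1$ on it. Since the symmetric space is affine, an element of $U(\mathfrak g)$ that kills all such fixed vectors lies in $U(\mathfrak g)\mathfrak k$. Hence
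$$O(u)O(-u)\equiv1\pmod{U(\mathfrak g)\mathfrak k}.\tag{11}$$

Each coefficient of (10) and (11) is an identity of bounded degree, valid over $\mathbb Z[\frac12]$ by PBW. By §2.1 these identities hold in complex rank.

Finally, apply (11) to the invariants of $W_{o^*}^{\otimes r''}\otimes W_o^{\otimes r'}\otimes L(\psi,N)$. These invariants form the module $N$. Expanding by (10) gives the formula, since $y_i=x_i$ in row 4. ∎
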